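\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sturmian Transport Exponents via a Reflection Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large coupling bound of Damanik, Gorodetski, Liu and Qu on the transport exponents of Sturmian
Hamiltonians with Lebesgue-typical frequency. The potential at phase zero is symmetric except at two sites. This defect forces
solutions to grow at every energy, and no traces or spectral bands are needed. We also give elementary proofs of the matching
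lower bound and of their theorem on frequencies of constant type.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Sturmian Hamiltonians
$$
[H\psi](n) = \psi(n+1)+\psi(n-1)+V_\omega(n)\psi(n), \qquad
V_\omega(n)=\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1),
$$
in $\ell^2(\Z)$, with coupling $\lambda>0$, irrational frequency $\alpha\in(0,1)$ and phase $\omega\in[0,1)$. The spreading of a
wave packet started at the origin is measured by the time-averaged moments
$$
\langle\langle |X|^p\rangle\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_{n\in\Z}|n|^p\,
|\langle \delta_n,e^{-itH}\delta_0\rangle|^2\,dt .
$$
Its fastest part is described by the exponents
$$
\tilde\alpha_u^+=\lim_{p\to\infty}\limsup_{T\to\infty}\frac{\log\langle\langle |X|^p\rangle\rangle(T)}{p\log T},\qquad
\tilde\alpha_u^-=\lim_{p\to\infty}\liminf_{T\to\infty}\frac{\log\langle\langle |X|^p\rangle\rangle(T)}{p\log T}.
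$$
We write $\alpha=[a_1,a_2,\ldots]$, denote the convergents by $p_k/q_k$ (so $q_0=1$, $q_1=a_1$), and put
$\varphi=\frac{1+\sqrt5}{2}$.

In the Fibonacci case $\alpha=1/\varphi$, Damanik and Tcheremchantsev \cite{DT07,DT08} found the behavior of
$\tilde\alpha_u^\pm$ as $\lambda\to\infty$, and Damanik, Gorodetski and Yessen \cite{DGY} showed that the two exponents agree.
Damanik, Gorodetski, Liu and Qu \cite{DGLQ} treated other frequencies. Our main purpose is a short proof of their Theorem~1.1.

\begin{theorem}\label{t.typical}
For Lebesgue almost every $\alpha$,
$$
\limsup_{\lambda\to\infty}\ \sup_\omega\ \tilde\alpha_u^+\cdot\log\lambda\le\frac{\pi^2}{12\log\varphi}.
$$
\end{theorem}

The proof in \cite{DGLQ} uses Raymond's coding of the spectrum by bands \cite{R}, the derivative and distortion estimates of
\cite{LQW}, the trace map at complex energies, the Koebe distortion theorem, and the criterion of \cite{DT07}. Cao \cite{C} has
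since shown that the constant is sharp, and that $\tilde\alpha_u^+=\tilde\alpha_u^-$ for almost every $\alpha$ when
$\lambda\ge24$. That paper takes the upper bound from \cite{DGLQ}.

The proof given here uses none of these tools, and it is complete at the end of Section~\ref{s.typical}. One identity,
Lemma~\ref{l.reflection}, shows that solutions gain a factor $\lambda/\sqrt2$ between the lengths $q_k$ and $2q_k$, at every
energy. We iterate this along a subsequence $Q_j$ of the $q_k$ with $Q_{j+1}\ge2Q_j$. Whenever
$\kappa=\lim\frac1j\log Q_j$ exists and is finite, we obtain the upper bound in
\begin{equation}\label{e.twosided}
\frac{\kappa}{\kappa+\log(5\lambda)}\le\tilde\alpha_u^-\le\tilde\alpha_u^+\le\frac{\kappa}{\log(\lambda/\sqrt2)}
\qquad\text{for all }\lambda\ge2\text{ and all }\omega .
\end{equation}
The constant in Theorem~\ref{t.typical} is the almost sure value of $\kappa$. The lower bound in \eqref{e.twosided} is proved
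in Section~\ref{s.lower}. It recovers Cao's sharpness result and completes the asymptotics in the second theorem of
\cite{DGLQ}, which we also prove in full.

\begin{theorem}\label{t.constant}
Let $\alpha=[m,m,m,\ldots]$. For every $\lambda>0$, the exponents $\tilde\alpha_u^+$ and $\tilde\alpha_u^-$ are equal and do not
depend on $\omega$. Moreover,
$$
\lim_{\lambda\to\infty}\tilde\alpha_u^\pm\cdot\log\lambda=
\begin{cases}2\log\varphi & \text{if } m=1,\\ \log\frac{m+\sqrt{m^2+4}}{2}& \text{if } m\ge2.\end{cases}
$$
\end{theorem}

\begin{remark}
(a) In \cite{DGLQ} the equality is stated for $\lambda>4$, with a reference to the hyperbolic theory in \cite{DGY} for the
existence of a certain limit. Cao and Yu \cite{CY} gave a detailed proof for $\lambda>20$ by the thermodynamic formalism. We
prove it directly in Section~\ref{s.constant}. The separate result of \cite{DGLQ} on generic quasi-ballistic transport is not
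considered here.

(b) The norm by which we measure solutions, and its expression as a Gram determinant, come from Killip, Kiselev and Last
\cite[Section~2]{KKL}, who build on \cite{JL}. Proposition~\ref{p.transport} is a variant of the criteria in
\cite{KKL,DT03,DT07}. The symmetry of the potential is classical, but we are not aware of an earlier use of it as in
Section~\ref{s.growth}. Other borrowed ideas are credited where they appear.
\end{remark}

\section{The Structure of the Potential}

We have $V_\omega(n)=\lambda(\lfloor(n+1)\alpha+\omega\rfloor-\lfloor n\alpha+\omega\rfloor)$, and we write $V=V_0$. Recall that
$q_{k+2}\ge2q_k$ and that
\begin{equation}\label{e.best}
\operatorname{dist}(n\alpha,\Z)\ge|q_{k-1}\alpha-p_{k-1}|>\max\Big\{|q_k\alpha-p_k|,\frac1{2q_k}\Big\}\quad\text{for }0<|n|<q_k .
\end{equation}
We need four standard facts.

\begin{itemize}
\item[(A)] Symmetry. $V(-1)=\lambda$, $V(0)=0$, and $V(-1-n)=V(n)$ for $n\ge1$.

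This holds because $\lfloor -x\rfloor=-1-\lfloor x\rfloor$ for $x\notin\Z$.

\item[(B)] Repetition. For $k\ge1$ there is $s\in\{\pm1\}$ such that $V(n+sq_k)=V(n)$ for $-q_k<n<q_k-1$.

Indeed, choose $s$ with $s(q_k\alpha-p_k)>0$. By \eqref{e.best},
$\lfloor(n+sq_k)\alpha\rfloor=\lfloor n\alpha\rfloor+sp_k$ for $|n|<q_k$.

\item[(C)] Recurrence. Given $N\ge1$, let $k$ be minimal with $q_k>N$, and put $R(N)=2q_{k+6}$. Every block of length $N$ of any
$V_\omega$ occurs in every block of length $R(N)$ of any $V_{\omega'}$.

Indeed, the points $-n\alpha$, $0\le n\le N$, cut the circle into half-open arcs on which
$\omega\mapsto(V_\omega(0),\ldots,V_\omega(N-1))$ is constant. With $q=q_{k+6}$, these arcs are longer than $1/(2q_k)\ge4/q$. Any
$q$ consecutive points of an orbit of the rotation differ by less than $1/q$ from $q$ equally spaced points, so they meet every
arc.

\item[(D)] A lacunary subsequence. Let $\alpha_k=[a_{k+1},a_{k+2},\ldots]$. Call $k\ge0$ \emph{retained} if
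$\alpha_k<1/\varphi$, or if $\alpha_k=1/\varphi$ and $k$ is even. Otherwise call $k$ \emph{omitted}. Since
$\alpha_k=1/(a_{k+1}+\alpha_{k+1})$,
\begin{equation}\label{e.rule}
k\text{ is omitted}\iff a_{k+1}=1\text{ and }k+1\text{ is retained}.
\end{equation}
Let $k_1<k_2<\cdots$ be the retained indices and put $Q_j=q_{k_j}$. By \eqref{e.rule}, either $k_{j+1}=k_j+2$, or
$k_{j+1}=k_j+1$ and $a_{k_j+1}\ge2$. In both cases $Q_{j+1}\ge2Q_j$.
\end{itemize}

The selection in (D) is the one that produces Hurwitz's singular continued fraction; see \cite{K}. If
$\kappa=\lim\frac1j\log Q_j$ exists and is finite, then $\kappa\ge\log2$ and $\log q_{k+1}/\log q_k\to1$, so that
\begin{equation}\label{e.R}
R(N)=N^{1+o(1)}.
\end{equation}

\section{The Growth of Solutions at a Given Scale}\label{s.growth}

Let $P(a,b)=P(a,b;z)$ be the value at $b$ of the solution of
\begin{equation}\label{e.eve}
f(n+1)+f(n-1)+V_\omega(n)f(n)=zf(n)
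\end{equation}
with $f(a)=0$ and $f(a+1)=1$. For any two solutions with $f(0)g(1)-g(0)f(1)=1$,
\begin{equation}\label{e.wedge}
P(a,b)=f(a)g(b)-g(a)f(b)=-P(b,a).
\end{equation}
For a finite interval $I\subset\Z$, define
$$
D_I(z)=\Big(\sum_{a,b\in I,\ a<b}|P(a,b;z)|^2\Big)^{1/2}.
$$
If $a<b$, then $P(a,b;z)$ is the characteristic polynomial of $H$ restricted to $\{n: a<n<b\}$. So $D_I$ depends only on the
block of the potential in the interior of $I$, and it is unchanged when this block is reversed. Since these polynomials have
only real zeros, $D_I(E+i\varepsilon)\ge D_I(E)$ for real $E$ and $\varepsilon$. At phase zero, put
$$
\Psi(N)=\min_{E\in\R}D_{[0,N-1]}(E).
$$
This function is nondecreasing, and $\Psi(N)^2\ge N-1$ because $P(a,a+1)=1$.

\begin{lemma}\label{l.reflection}
Let $\omega=0$ and write $n^*=-1-n$. For all $z\in\C$ and $a,b\ge0$,
$$
P(a^*,b)-P(b^*,a)=\lambda P(a,b).
$$
\end{lemma}

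\begin{proof}
Both sides are antisymmetric in $(a,b)$. By (A) and \eqref{e.wedge}, both solve \eqref{e.eve} in each variable at all sites
$n\ge1$. It is therefore enough to check $(a,b)=(0,1)$, where the identity reads $z-(z-\lambda)=\lambda$.
\end{proof}

\begin{prop}\label{p.doubling}
For every $k\ge1$, we have $\Psi(2q_k)\ge\frac{\lambda}{\sqrt2}\Psi(q_k)$.
\end{prop}

\begin{proof}
Let $q=q_k$. The lemma gives $\lambda^2|P(a,b)|^2\le2|P(a^*,b)|^2+2|P(b^*,a)|^2$. Sum over $0\le a<b<q$. The pairs on the right
are all distinct, so
$$
\lambda^2D_{[0,q-1]}^2\le2D_{[-q,q-1]}^2 .
$$
By (B), $D_{[-q,q-1]}$ equals $D_{[0,2q-1]}$ or $D_{[-2q,-1]}$. By (A), these two are equal.
\end{proof}

\section{From the Growth of Solutions to the Transport Exponents}

Let $\gamma^+$ and $\gamma^-$ be the upper and lower limits of $\log\Psi(N)/\log N$ as $N\to\infty$.

\begin{prop}\label{p.transport}
Assume \eqref{e.R}. For every $\lambda>0$ and every $\omega$,
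$$
\text{\rm (a)}\quad \tilde\alpha_u^+\le1/\gamma^-,\qquad\qquad \text{\rm (b)}\quad \tilde\alpha_u^-\ge1/\gamma^+ .
$$
\end{prop}

Only part (a) is needed for Theorem~\ref{t.typical}.

\begin{proof}
Let $z=E+i/T$ and $u=(H-z)^{-1}\delta_0$. Plancherel's theorem in the time variable gives
\begin{equation}\label{e.parseval}
\langle\langle|X|^p\rangle\rangle(T)=\frac1{\pi T}\int_\R\sum_n|n|^p|u(n)|^2\,dE,\qquad\frac1{\pi T}\int_\R\|u\|^2\,dE=1 .
\end{equation}

(a) Put $S(b)=\sum_{n>b}|u(n)|^2$. Let $0\le a<b$ and $f=P(a,\cdot\,;z)$. Both $u$ and $f$ solve \eqref{e.eve} for $n\ge1$.
Multiplying the equation by the conjugate solution and summing imaginary parts, we get
$$
\Im\big(u(b+1)\overline{u(b)}\big)=-\frac{S(b)}T,\qquad
\Im\big(f(b+1)\overline{f(b)}\big)=\frac1T\sum_{a<n\le b}|f(n)|^2\ge0 .
$$
The Wronskian is constant, so $u(a)=f(b+1)u(b)-f(b)u(b+1)$. Multiply by $\overline{f(b)u(b)}$ and take imaginary parts. This
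yields $|u(a)f(b)u(b)|\ge|f(b)|^2S(b)/T$, and hence
$$
|P(a,b;z)|\,S(b)\le T\,|u(a)|\,|u(b)| .
$$
Square and sum over $a<b$ in $I=[l+1,l+R]$, where $l\ge0$, to obtain
\begin{equation}\label{e.flux}
D_I(z)\,S(l+R)\le T\big(S(l)-S(l+R)\big).
\end{equation}

Fix $0<\gamma<\gamma^-$ and take $N=\lceil T^{1/\gamma}\rceil$, $R=R(N)$. For large $T$, (C) gives
$D_I(z)\ge D_I(E)\ge\Psi(N)\ge T$ for all $E$ and $l$. Then \eqref{e.flux} implies $S(l+R)\le S(l)/2$. The same argument applies
on the left half-line, since $D_I$ is invariant under reversal. Thus $\sum_n|n|^p|u(n)|^2\le C_pR^p\|u\|^2$ for every
$E\in\R$. By \eqref{e.parseval} and \eqref{e.R},
$$
\langle\langle|X|^p\rangle\rangle(T)\le C_pR^p=T^{p/\gamma+o(1)} .
$$
Let $\gamma\uparrow\gamma^-$.

(b) We may assume $\gamma^+<\infty$. Fix $\gamma>\gamma^+$ and take $N=\lfloor T^{1/\gamma}\rfloor$, $I=[-N-1,N+1]$. For large
$T$, (C) and \eqref{e.R} provide $E_0\in\R$ with $D_I(E_0)\le\Psi(R(2N+3))\le T/4$. For $a<b$, variation of constants gives
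$$
P(a,b;z)=P(a,b;E_0)+(z-E_0)\sum_{a<n<b}P(a,n;z)P(n,b;E_0).
$$
The Hilbert--Schmidt norm is submultiplicative, so $D_I(z)\le D_I(E_0)+|z-E_0|D_I(z)D_I(E_0)$. Hence $D_I(z)\le T/2$ when
$|E-E_0|\le1/T$. For these $E$, the solution $f=P(-1,\cdot\,;z)$ has $f(0)=1$ and $|f|\le T/2$ on $I$. Green's formula gives
$$
1=\sum_{|n|\le N}f(n)[(H-z)u](n)=\Big[f(n)u(n+1)-f(n+1)u(n)\Big]_{n=-N-1}^{n=N},
$$
so $\sum_{|n|\ge N}|u(n)|^2\ge T^{-2}$. By \eqref{e.parseval}, $\langle\langle|X|^p\rangle\rangle(T)\ge\frac2\pi N^pT^{-4}$.
Let $T\to\infty$, then $p\to\infty$, and then $\gamma\downarrow\gamma^+$.
\end{proof}

\section{The Upper Bound for Almost Every Frequency}\label{s.typical}

\begin{proof}[Proof of Theorem~\ref{t.typical} and of the upper bound in \eqref{e.twosided}]
Suppose that $\kappa$ exists and is finite, and let $\lambda\ge2$. Since $Q_{j+1}\ge2Q_j$, Proposition~\ref{p.doubling} gives
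$\Psi(Q_j)\ge(\lambda/\sqrt2)^{j-2}$ for $j\ge2$. As $\Psi$ is monotone, $\gamma^-\ge\kappa^{-1}\log(\lambda/\sqrt2)$.
Proposition~\ref{p.transport}(a) now gives $\tilde\alpha_u^+\le\kappa/\log(\lambda/\sqrt2)$ for every $\omega$.

The numbers $\alpha_k$ form the orbit of $\alpha$ under the Gauss map. For almost every $\alpha$, the ergodic theorem and
L\'evy's theorem give, respectively,
$$
\frac{j}{k_j}\to\frac1{\log2}\int_0^{1/\varphi}\frac{dx}{1+x}=\frac{\log\varphi}{\log2}
\qquad\text{and}\qquad\frac{\log q_k}{k}\to\frac{\pi^2}{12\log2}.
$$
Therefore $\kappa=\pi^2/(12\log\varphi)$.
\end{proof}

\section{The Matching Lower Bound}\label{s.lower}

From now on $E$ is real and all matrices refer to phase zero. Let $M(n)=T_n\cdots T_1$ and $M_k=M(q_k)$ for $k\ge1$, where
$$
T_n=\begin{pmatrix}E-V(n)&-1\\1&0\end{pmatrix};\quad\text{also put}\quad
M_{-1}=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\quad M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix}.
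$$
The words $s_0=0$ and $s_k=V(1)\cdots V(q_k)$ obey the classical rules $s_1=0^{a_1-1}\lambda$ and
$s_{k+1}=s_k^{a_{k+1}}s_{k-1}$ for $k\ge1$; see \cite{BIST}. So a proper prefix of $s_{k+1}$ consists of $s_k^d$, with
$d\le a_{k+1}$, followed by a proper prefix of $s_k$. For $k\ge0$ and $0\le n<q_{k+1}$, it follows that
\begin{equation}\label{e.rec}
M_{k+1}=M_{k-1}M_k^{a_{k+1}},\qquad M(n)=M_0^{d_0}\cdots M_k^{d_k}\quad\text{with }0\le d_i\le a_{i+1}.
\end{equation}

Let $\Lambda(x,y,z)=x^2+y^2+z^2-xyz-4$. For $A,B\in\mathrm{SL}(2,\R)$, Fricke's identity says
$$
\Lambda(A,B):=\Lambda(\tr A,\tr B,\tr AB)=\tr(ABA^{-1}B^{-1})-2 .
$$
This quantity is symmetric, and it is unchanged if one matrix is inverted or multiplied by the other. One computes
$\Lambda(M_{-1},M_0)=\lambda^2$.

We look for an energy at which all retained matrices are uniformly elliptic. This plays the role of the choice of central bands
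in \cite[Section~3]{DGLQ}.

\begin{prop}\label{p.slow}
For $\lambda\ge2$ and every irrational $\alpha$, there is $C$ such that $\Psi(Q_j)\le CQ_j(5\lambda)^j$ for all $j\ge1$.
\end{prop}

\begin{proof}
Put $A_0=M_{-1}$ and $A_j=M_{k_j}$. Then $A_1$ is $M_0$ or $M_{-1}M_0$. By \eqref{e.rule}, an omitted index $k$ has
$a_{k+1}=1$, and so
\begin{equation}\label{e.omitted}
M_k=M_{k-1}^{-1}M_{k+1}=A_{j-1}^{-1}A_j,\qquad\text{where }k_j=k+1 .
\end{equation}
Now let $k=k_j$. The matrix $M_{k-1}$ is $A_{j-1}$ or $A_{j-1}^{-1}A_j$. The matrix $A_{j+1}$ is either $M_{k-1}A_j^{a_{k+1}}$
with $a_{k+1}\ge2$, or $A_jM_{k-1}A_j^{a_{k+1}}$. In all cases, $\Lambda(A_{j-1},A_j)=\lambda^2$ by induction, and
$$
\tr A_{j+1}=\tr(BA_j^b),\qquad\text{where }B=A_{j-1}^{\pm1}\text{ and }b\ge2 .
$$
When $\tr A_j=2\cos\theta_j$ with $0<\theta_j<\pi$, write $A_j=\cos\theta_j+J_j\sin\theta_j$, so that $\tr J_j=0$ and
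$J_j^2=-1$. With $x=\tr B$ and $y=\tr(BJ_j)$, the last two relations become
\begin{equation}\label{e.xy}
x^2+y^2=4+\frac{\lambda^2}{\sin^2\theta_j},\qquad\tr A_{j+1}=x\cos b\theta_j+y\sin b\theta_j .
\end{equation}

We construct compact intervals $I_1\supset I_2\supset\cdots$ of energies such that $\tr A_j$ maps $I_j$ onto
$[-\sqrt3,\sqrt3]$. The interval $I_1$ exists since $\tr A_1$ is $E$ or $E-\lambda$. On $I_j$ we have $|x|\le2$. Thus
$|y|\ge\lambda\ge2$, and $y$ has constant sign. The angle $b\theta_j$ covers $[b\pi/6,5b\pi/6]$. This interval contains $\pi/2$
and $3\pi/2$ if $b=2$, and has length at least $2\pi$ if $b\ge3$. So on $I_j$ the function $\tr A_{j+1}$ takes a value $\ge2$
and a value $\le-2$, and $I_{j+1}$ exists.

Fix $E\in\bigcap_jI_j$. Then $\sin\theta_j\ge\frac12$ for all $j\ge1$. Let $|\cdot|_j$ be the Euclidean norm on $\R^2$ for which
$A_j$ is a rotation and the unit disk has area $\pi$. For $j\ge2$, choose coordinates with $|v|_j^2=v_1^2+v_2^2$ and
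$|v|_{j-1}^2=\rho v_1^2+\rho^{-1}v_2^2$, where $\rho\ge1$. In these coordinates,
$$
J_j=\pm\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad J_{j-1}=\pm\begin{pmatrix}0&-\rho^{-1}\\ \rho&0\end{pmatrix},\qquad
|y|=(\rho+\rho^{-1})\sin\theta_{j-1}.
$$
By \eqref{e.xy}, $\rho\le4\sqrt{1+\lambda^2}\le5\lambda$. Hence $|v|_{j-1}\le\sqrt{5\lambda}\,|v|_j$.

Let $0\le n<Q_j$. In \eqref{e.rec} every omitted index has exponent $0$ or $1$. So \eqref{e.omitted} gives
$M(n)=A_0^{e_0}A_1^{e_1}\cdots A_j^{e_j}$ with $e_i\in\Z$ and $e_0\in\{0,-1\}$. Since $A_i$ preserves $|\cdot|_i$ for $i\ge1$, we
get $|M(n)v|\le C(5\lambda)^{j/2}|v|_j$. Apply \eqref{e.wedge} to two solutions whose initial data form a
$|\cdot|_j$-orthonormal basis; their Wronskian is $\pm1$. This gives $|P(a,b;E)|\le2C^2(5\lambda)^j$ for $0\le a<b<Q_j$.
\end{proof}

If $\kappa$ exists and is finite, the proposition gives $\gamma^+\le1+\kappa^{-1}\log(5\lambda)$. The lower bound in
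\eqref{e.twosided} follows from Proposition~\ref{p.transport}(b).

\section{Frequencies of Constant Type}\label{s.constant}

Let $\alpha=[m,m,\ldots]$ and write $D_k=D_{[1,q_k]}(E)$. Only the equality of the exponents at fixed coupling needs a further
argument.

\begin{prop}\label{p.limit}
For every $\lambda>0$, the limit of $\frac1n\log\min_ED_n(E)$ exists in $[0,\infty]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.constant}]
We have $\frac1k\log q_k\to\log\frac{m+\sqrt{m^2+4}}2$. Every index is retained if $m\ge2$, and every second index is retained if
$m=1$. This determines $\kappa$, and \eqref{e.twosided} gives the asymptotics. By (C),
$\Psi(q_{n-9})\le\min_ED_n\le\Psi(q_{n+1})$ for large $n$. So Proposition~\ref{p.limit} gives $\gamma^+=\gamma^-$. By
Proposition~\ref{p.transport}, both exponents equal $1/\gamma^+$ for every $\omega$.
\end{proof}

To prove Proposition~\ref{p.limit}, we compare $D_k$ with the expansion along an orbit of the trace map, and then repeat a slowly
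expanding piece of that orbit. The use of periodic behavior follows \cite{DGY}. Primes denote derivatives in $E$, and $D(w)$
stands for $D_I(E)$ when the interval $I$ carries the word $w$.

\begin{lemma}\label{l.words}
Let $w,\tilde w$ be words, and let $x$ be the trace of the transfer matrix $M$ of $w$. Then
$$
D(w\tilde w)\ge D(w)+D(\tilde w),\qquad D(ww)^2=(x')^2+x^2D(w)^2,\qquad(x')^2\ge(4-x^2)D(w)^2 .
$$
\end{lemma}

\begin{proof}
The product rule gives $M^{-1}M'=J\Gamma$. Here $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $\Gamma\ge0$
is the Gram matrix of the two fundamental solutions over the sites of $w$. By \eqref{e.wedge} and Lagrange's identity,
$D(w)^2=\det\Gamma=\det M'$.

The Gram matrix of $w\tilde w$ is $\Gamma+M^{\mathsf T}\tilde\Gamma M$, so the first claim is Minkowski's determinant
inequality. For the second, $M^2=xM-1$ gives $(M^2)'=M(x'+xJ\Gamma)$; take determinants and use $\tr J\Gamma=0$. For the third,
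we may assume $|x|<2$. Conjugation in $\mathrm{SL}(2,\R)$ changes $\Gamma$ by a unimodular congruence, so we may also assume
$M=\cos\theta+J\sin\theta$. Then $|x'|=|\tr(MJ\Gamma)|=|\sin\theta|\tr\Gamma\ge2|\sin\theta|\sqrt{\det\Gamma}$.
\end{proof}

Put $x_k=\tr M_k$, $t_{k,i}=\tr(M_{k-1}M_k^i)$ and $\xi_k=(x_{k-1},x_k,t_{k,1})$. Then
\begin{equation}\label{e.t}
t_{k,i+1}+t_{k,i-1}=x_kt_{k,i},\qquad t_{k,0}=x_{k-1},\quad t_{k,m}=x_{k+1},\quad t_{k,m+1}=t_{k+1,1}.
\end{equation}
Thus $\xi_{k+1}=F(\xi_k)$, where the trace map $F$ is the $m$-th iterate of $(a,x,b)\mapsto(b,x,xb-a)$ followed by the exchange
of the first two coordinates. It has Jacobian $\pm1$ and preserves $\Lambda$. The points $\xi_k$ lie on
$\mathcal S=\{\Lambda=\lambda^2\}$, which is a smooth surface because the critical values of $\Lambda$ are $0$ and $-4$.

The word $s_ks_k$ occurs in $s_{k+3}$ for $k\ge1$. For $k\ge2$, the word $s_{k+1}$ begins and ends with $s_ks_{k-1}$, so
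$(s_ks_{k-1})^2$ occurs in $s_{k+4}$. Lemma~\ref{l.words} therefore gives, for $k\ge2$,
\begin{equation}\label{e.D}
D_{k+2}\ge2D_k\ge2,\qquad|x_k|\le D_{k+3}/D_k,\qquad|\xi_k'|\le2D_{k+4}.
\end{equation}

\begin{lemma}\label{l.orbit}
{\rm (a)} There are a compact set $K_0\subset\mathcal S$ and a constant $C$ such that, for all $E$ and $n\ge2$, we have
$\xi_k\in K_0$ for $0\le k\le n-C(1+\sqrt{\log D_n})$.

{\rm (b)} For every compact $K\subset\mathcal S$ there are constants $c,C$ such that $D_{k+4}\le C|\xi_k'|$ whenever $k\ge2$ and
$\xi_k,\ldots,\xi_{k+c}\in K$.
\end{lemma}

\begin{proof}
(a) This is the usual escape argument; compare \cite{BIST,DGLQ}. By \eqref{e.t}, the sequence $i\mapsto|t_{k,i}|$ is convex if
$|x_k|\ge2$. Let $j\le\infty$ be the first index with $|x_j|,|x_{j+1}|>3$, and recall that $x_{-1}=2$. If $0\le k<j$ and
$|x_k|>3$, then $|x_{k\pm1}|\le3$, so $|t_{k,1}|\le3$ by convexity. On $\mathcal S$, a bound on two coordinates bounds the third.
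Hence the $x_k$, and then the $\xi_k$, are bounded for $k<j$ in terms of $\lambda$ alone.

Suppose that $|x_k|,|x_{k+1}|>3$ and $|x_{k+1}|\ge|x_{k-1}|$, as is the case for $k=j$. Convexity gives
$|t_{k,m-1}|\le|x_{k+1}|$, so $|t_{k+1,1}|\ge(|x_k|-1)|x_{k+1}|>|x_k|=|t_{k+1,0}|$. By convexity again,
$|x_{k+2}|\ge|t_{k+1,1}|\ge2|x_{k+1}|$, and the hypothesis passes to $k+1$. Thus $|x_k|\ge2^{k-j}$ for $k\ge j$. But
$\prod_{k=j+2}^{n-3}|x_k|\le D_n^3$ by \eqref{e.D}. This bounds $n-j$ as claimed.

(b) We show that no two-sided $F$-orbit in $K$ has $|x_k|\ge2$ for all $k$. Define $t_{k,i}$ along such orbits by \eqref{e.t}. If
there is such an orbit, then by compactness $|t_{k,i}|$ attains a positive maximum over all of them, all $k$, and all
$1\le i\le m$. This maximum also bounds $t_{k,0}=t_{k-2,m}$ and $t_{k,m+1}=t_{k+1,1}$. Where it is attained, \eqref{e.t} forces
$|x_k|=2$ and $t_{k,i-1}=x_kt_{k,i}/2$. Then $\lambda^2=\Lambda(t_{k,i-1},x_k,t_{k,i})=0$, a contradiction.

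By compactness again, there is $c$ such that $\xi_k,\ldots,\xi_{k+c}\in K$ implies $|x_l|\le2-1/c$ for some $l\in[k+4,k+c]$.
Lemma~\ref{l.words} and the chain rule give $D_{k+4}\le D_l\le\sqrt c\,|x_l'|\le C|\xi_k'|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.limit}]
Let $\chi$ be the lower limit, which we may assume is finite. Along a sequence of $n$, choose $E_n$ with
$\log D_n(E_n)=(\chi+o(1))n$. Fix a large even $L$ and let $G=F^L$. It suffices to find $E$ with
\begin{equation}\label{e.goal}
\limsup_{k\to\infty}\tfrac1k\log D_k(E)\le\chi+2/L .
\end{equation}

By \eqref{e.D} and Lemma~\ref{l.orbit}, there is $r=(1+o(1))n/L$ with $rL+4\le n$ and the following property. For $1\le i\le r$,
the point $\eta_i=\xi_{iL}(E_n)$ lies in $K_0$, and $|\xi_{iL}'(E_n)|$ is comparable to $D_{iL+4}(E_n)$, uniformly in $i,n,L$.
Let $v_i$ be the unit vector along $\xi'_{iL}(E_n)$. Then $dG(v_i)=\mu_iv_{i+1}$ for $i<r$, where
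\begin{equation}\label{e.mu}
\mu_i\ge C^{-1}2^{L/2},\qquad\sum_{i<r}\log\mu_i\le(\chi+o(1))n .
\end{equation}
The map $G$ multiplies area on $\mathcal S$ by $|\nabla\Lambda\circ G|/|\nabla\Lambda|$, which is bounded at these points
independently of $L$. Orient $\mathcal S$ by $\nabla\Lambda$, and let $v^\perp$ denote the tangent vector $v$ turned by a right
angle. If $L$ is large and $\tau=\tau(L)>0$ is small, then in the bases $(v_i,\tau v_i^\perp)$ we have
\begin{equation}\label{e.triangular}
dG(\eta_i)=\begin{pmatrix}\mu_i&b_i\\0&d_i\end{pmatrix},\qquad\mu_i\ge4,\quad|b_i|\le1,\quad|d_i|\le\tfrac14 .
\end{equation}

We now use the standard graph transform. A unit tangent vector $v$ at $\eta\in K_0$ defines a chart of $\mathcal S$ centered at
$\eta$: project to the tangent plane and use the basis $(v,\tau v^\perp)$. By compactness, we can choose a small $\delta>0$ and
then $\delta'>0$, depending on $L$ but not on $n$, so that the following holds. Read $G$ from the chart of $(\eta_i,v_i)$ to the
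chart of any pair within $\delta'$ of $(\eta_{i+1},v_{i+1})$. Then on $[-\delta,\delta]^2$ it differs from the linear map
\eqref{e.triangular} by a map whose components are bounded by $\delta/4$ and whose partial derivatives are bounded by $1/4$.

Call the graph of a $C^1$ function $[-\delta,\delta]\to[-\delta,\delta]$ \emph{admissible} if its slopes lie in $[-1,1]$. Along
such a graph, the first component of $G$ has derivative in $[\mu_i-\frac32,\mu_i+\frac32]$ and covers $[-\delta,\delta]$. The
second component is bounded by $\delta/2$, and its derivative is bounded by $3/4$. So the image contains an admissible graph, and
the first coordinate is stretched by at most $2\mu_i$. The energies $E_n$ are bounded, since $\xi_0(E_n)\in K_0$, and
$|\xi_L'(E_n)|$ is bounded below. So if $\delta$ was chosen small enough, the curve $E\mapsto\xi_L(E)$ near $E_n$ traces an
admissible graph in the chart of $(\eta_1,v_1)$.

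Partition the unit tangent vectors over $K_0$ into finitely many cells of diameter less than $\delta'$. Call $i_1<i_2$ a
\emph{loop} if $(\eta_{i_1},v_{i_1})$ and $(\eta_{i_2},v_{i_2})$ lie in the same cell. Start at $i=1$, jump to the last index in
the same cell, advance by one, and repeat. No cell is used twice, so disjoint loops cover all but a bounded number of the steps
$i\to i+1$. By \eqref{e.mu}, for large $n$ there is a loop such that the mean of $\log\mu_i$ over $i_1\le i<i_2$ is at most
$\chi L+1$.

Fix this $n$. Follow the charts $1,\ldots,i_2-1$, and then repeat the charts $i_1,\ldots,i_2-1$ forever. The successive
admissible graphs correspond to nested compact intervals of energies. Let $E$ lie in all of them. The sequence $\xi_k(E)$ is
bounded, and
$$
\limsup_{l\to\infty}\frac1{lL}\log|\xi_{lL}'(E)|\le\chi+\frac{1+\log2}L .
$$
Lemma~\ref{l.orbit}(b) and the monotonicity of $D_k$ in $k$ give \eqref{e.goal}.
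\end{proof}

\end{document}
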